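\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\D}{\boldsymbol{D}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Enc}{\mathsf{Enc}}

\begin{document}
\title{A Direct Proof of the Equivalence Theorem\\ for Function-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lenz, Bitar, Wachter-Zeh and Yaakobi characterized the optimal redundancy of a function-correcting code in two ways, through independent sets and through irregular-distance codes. We prove their theorem in full by a single chain of two equivalences, which shows that the three problems forbid the same pairs of words. The chain replaces the separate graph, converse and achievability arguments of the original proof. That proof is already short, so the gain is modest and lies in the logical structure. Small examples show that the theorem fails if either of the two structural facts that we use is removed.
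\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that a message is sent over a noisy channel and that the receiver needs only the value of a function $f$ on it. The sender may then append just enough redundancy to keep messages with different function values apart. Such encodings are the \emph{function-correcting codes} (FCCs) of Lenz, Bitar, Wachter-Zeh and Yaakobi~\cite{lenz}.

The main theorem of that paper~\cite[Thm.~1]{lenz} states that three numbers agree: the least redundancy of an FCC, the least redundancy at which a certain graph has an independent set as large as the message space, and the least length of a code with prescribed pairwise distances. It is the starting point for the redundancy bounds in~\cite{lenz}.

\emph{Related works:}
The simplest earlier proof of the full statement that we know is the original one. It has three parts. The equality of the first two numbers is read off from the definitions. The inequality from the third number to the first is obtained by contradiction, from an encoder that is assumed to be too short. The reverse inequality is obtained by appending a code to the messages, with the verification left to the reader.

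The theorem is quoted in later work such as~\cite{premlal}, and its proof is adapted to the sum-rank metric in~\cite{kammila}. There are also versions of the graph characterization for $b$-symbol channels~\cite{singh} and of the code characterization for the Rosenbloom--Tsfasman metric~\cite{liu}.

Closest to our argument is the treatment of asymmetric channels by Hareesh and Rajan. They state the condition on one pair of codewords as an equivalence~\cite[Lemma~3]{hareesh}, and step~$(b)$ below is its counterpart for the Hamming distance. Their redundancy formula~\cite[Thm.~2]{hareesh} involves no graph and is again proved through separate inequalities, the lower one by contradiction. Our view of the graph is standard in constraint satisfaction: it is the complement of a \emph{microstructure} in the sense of J\'egou~\cite{jegou}, with messages as variables and redundancy vectors as values.

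\emph{Contributions:}
We compare the constraints of the three problems at an arbitrary fixed length and find that they coincide. Both equalities then follow at once. The proof needs no optimal code, no argument by contradiction and no split into upper and lower bounds, and it cites no result. It rests on the additivity of the Hamming distance, as does the proof in~\cite{lenz}. We claim a more economical proof of a known theorem, and no new technique.

\emph{Organization:}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:generic} proves the theorem, examines the facts on which it depends, and recovers the simplified bounds of~\cite{lenz}. Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}
Fix integers $k\geq1$ and $t\geq0$ and a function $f$ on $\Z_2^k$. We write $[M]=\{1,\dots,M\}$ and $[a]^+=\max\{a,0\}$. The Hamming distance $d$ counts differing coordinates, so it is additive: for $\bu,\bv\in\Z_2^k$ and $\bp,\bq\in\Z_2^r$,
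\begin{equation}\label{eq:add}
d\big((\bu,\bp),(\bv,\bq)\big)=d(\bu,\bv)+d(\bp,\bq).
\end{equation}
An \emph{encoder} of redundancy $r\geq0$ is a map $\Enc(\bu)=(\bu,\bp(\bu))$, where $\bp:\Z_2^k\to\Z_2^r$ is arbitrary. The notions in Definitions~\ref{def:fcc}--\ref{def:graph} are those of~\cite{lenz}.

\begin{defn}\label{def:fcc}
An encoder is an FCC for $f$ if $d(\Enc(\bu),\Enc(\bv))\geq2t+1$ whenever $f(\bu)\neq f(\bv)$. The least redundancy of an FCC for $f$ is denoted by $r_f(k,t)$.
\end{defn}

This minimum exists, because appending $2t$ copies of the message gives an FCC.

\section{Generic Functions}\label{sec:generic}
We first recall the two other problems. One is posed in terms of a matrix.

\begin{defn}\label{def:matrix}
For messages $\bu_1,\dots,\bu_M$, the distance requirement matrix is given by
\[
[\D_f(t,\bu_1,\dots,\bu_M)]_{ij}=
\begin{cases}
[2t+1-d(\bu_i,\bu_j)]^+, & \text{if } f(\bu_i)\neq f(\bu_j),\\
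0, & \text{if } f(\bu_i)=f(\bu_j).
\end{cases}
\]
\end{defn}

\begin{defn}\label{def:dcode}
Let $\D$ be an $M\times M$ matrix of non-negative integers with zero diagonal. A $\D$-code of length $r$ is a tuple $(\bp_1,\dots,\bp_M)$ of vectors in $\Z_2^r$ with $d(\bp_i,\bp_j)\geq[\D]_{ij}$ for all $i\neq j$. The least length of a $\D$-code is denoted by $N(\D)$.
\end{defn}

The tuple may repeat vectors. Although \cite{lenz} uses set notation, repetitions are intended there as well, as Example~\ref{ex:or} explains. The other problem is posed in terms of a graph.

\begin{defn}\label{def:graph}
The graph $G_f(k,t,r)$ has vertex set $\Z_2^k\times\Z_2^r$. Distinct vertices $\bx=(\bu,\bp)$ and $\bx'=(\bv,\bq)$ are adjacent, written $\bx\sim\bx'$, if $\bu=\bv$, or if $f(\bu)\neq f(\bv)$ and $d(\bx,\bx')<2t+1$. The least $r$ for which this graph has an independent set of size $2^k$ is denoted by $\gamma_f(k,t)$.
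\end{defn}

\begin{thm}[{\cite[Thm.~1]{lenz}}]\label{thm:main}
Let $f$ be any function on $\Z_2^k=\{\bu_1,\dots,\bu_{2^k}\}$, and let $\D=\D_f(t,\bu_1,\dots,\bu_{2^k})$. Then
\[
r_f(k,t)=\gamma_f(k,t)=N(\D).
\]
\end{thm}

\begin{proof}
Fix $r$ and consider all families $\bx_i=(\bu_i,\bp_i)$, $i\in[2^k]$, with $\bp_i\in\Z_2^r$. These are the encoders, and they include every independent set of size $2^k$, since an independent set repeats no message. For $i\neq j$,
\[
\bx_i\sim\bx_j
\quad\overset{(a)}{\Longleftrightarrow}\quad
f(\bu_i)\neq f(\bu_j)\ \text{ and }\ d(\bx_i,\bx_j)<2t+1
\quad\overset{(b)}{\Longleftrightarrow}\quad
d(\bp_i,\bp_j)<[\D]_{ij},
\]
where $(a)$ is Definition~\ref{def:graph}, and $(b)$ is Definition~\ref{def:matrix} together with~\eqref{eq:add} and $d(\bp_i,\bp_j)\geq0$. From left to right, having no such pair defines an independent set, an FCC and a $\D$-code. Hence all three exist for the same~$r$.
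\end{proof}

\begin{remark}
Non-negativity accounts for both kinds of zero entries of $\D$ at once. If $0\leq d(\bp_i,\bp_j)<[\D]_{ij}$, then the entry is positive, so $f(\bu_i)\neq f(\bu_j)$ and $[\D]_{ij}=2t+1-d(\bu_i,\bu_j)$.
\end{remark}

\begin{remark}
With $q^k$ in place of $2^k$, the proof applies unchanged to any alphabet of size $q$ with an integer-valued metric, summed over the coordinates. This covers the $q$-ary Hamming distance, the Lee distance and the sum-rank distance of~\cite{kammila}.
\end{remark}

\subsection{Necessity of the Ingredients}
Our first example shows why a $\D$-code must be allowed to repeat vectors.

\begin{example}\label{ex:or}
Let $k=2$ and $t=1$, let $f$ be the logical OR, and list the messages as $00,01,10,11$. The non-zero entries of $\D$ above the diagonal are $[\D]_{12}=[\D]_{13}=2$ and $[\D]_{14}=1$. Thus $N(\D)\geq2$, and $(00,11,11,11)$ attains this value. This is the code shown in~\cite[Fig.~2]{lenz}. At length $2$, both $\bp_2$ and $\bp_3$ must be the complement of $\bp_1$. Requiring distinct vectors would therefore give $N(\D)>2=r_f(2,1)$.
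\end{example}

The proof of Theorem~\ref{thm:main} uses two structural facts: vertices with the same message are adjacent, and the distance is additive. Neither can simply be dropped.

\begin{example}
In the setting of Example~\ref{ex:or}, delete the edges between vertices with the same message. For $r=1$, the six vertices with a non-zero message are then independent. The modified graph gives $\gamma_f(2,1)\leq1$, whereas $r_f(2,1)=2$.
\end{example}

\begin{example}
Replace $d$ in all definitions by $\lceil d/2\rceil$, which is a metric but is not additive. Take $k=t=1$ and $f(\bu)=\bu$. An FCC of redundancy $r$ exists exactly when $\lceil(1+r)/2\rceil\geq3$, so $r_f(1,1)=4$. Since $[\D]_{12}=2$, a $\D$-code of length $r$ exists exactly when $\lceil r/2\rceil\geq2$, so $N(\D)=3$.
\end{example}

\subsection{Simplified Redundancy Bounds}
The proof of Theorem~\ref{thm:main} matches individual encoders with individual $\D$-codes, so it also applies to restricted classes of encoders. Let $f_1,\dots,f_E$ be the distinct values of $f$, and let $d_f(f_a,f_b)$ be the least distance between a message with value $f_a$ and one with value $f_b$. The function-distance matrix $\F$ of~\cite{lenz} has zero diagonal and entries $[\F]_{ab}=[2t+1-d_f(f_a,f_b)]^+$ for $a\neq b$. The two inequalities below are from~\cite[Cor.~1 and Thm.~2]{lenz}.

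\begin{corollary}
For any distinct messages $\bv_1,\dots,\bv_M$,
\[
N(\D_f(t,\bv_1,\dots,\bv_M))\leq r_f(k,t)\leq N(\F).
\]
Moreover, $N(\F)$ is exactly the least redundancy of an FCC whose redundancy vector depends only on the function value.
\end{corollary}

\begin{proof}
Restricting a $\D$-code to the positions of $\bv_1,\dots,\bv_M$ gives a $\D_f(t,\bv_1,\dots,\bv_M)$-code of the same length, which proves the lower bound. Next, assign a vector $\bq_a\in\Z_2^r$ to all messages with value $f_a$. The result is a $\D$-code, or equivalently an FCC, if and only if for all $a\neq b$,
\[
d(\bq_a,\bq_b)\geq\max\{[\D]_{ij}: f(\bu_i)=f_a,\ f(\bu_j)=f_b\}=[\F]_{ab}.
\]
This says that $(\bq_1,\dots,\bq_E)$ is an $\F$-code. The last statement and the upper bound follow.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
At every fixed redundancy, function-correcting codes, independent sets of size $2^k$ and irregular-distance codes for the distance requirement matrix are described by the same forbidden pairs. One comparison of these pairs proves the whole equivalence theorem of~\cite{lenz}. Evaluating the common optimum for a given function is a separate problem, which this note does not address.

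\end{document}
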